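\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\abs}[1]{\left|#1\right|}

\begin{document}

\title[Unbounded dead-end depth is not a group invariant]{A short proof that unbounded dead-end depth \\ is not a group invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Riley and Warshall gave a finitely presented group $K$ with finite generating sets $\cA$ and $\cB$, and stated that dead-end depth is unbounded for $\cA$ and at most two for $\cB$. We give a short, self-contained proof. Both assertions are read off from exact formulas for the two word lengths, which differ only in that a maximum in one is an average in the other. The formulas also show that $K$ has exactly one dead end with respect to $\cB$.

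\medskip

\noindent Keywords: dead-end depth, lamplighter, word length.
\end{abstract}

\maketitle

\section{Introduction} \label{intro}

Let $G$ be an infinite group, and write $\abs{g}_{\cA}$ for the word length of $g \in G$ with respect to a finite generating set $\cA$. The \emph{dead-end depth}, or just \emph{depth}, of $g$ is the least value of $\abs{k}_{\cA}$ among those $k \in G$ with $\abs{gk}_{\cA} > \abs{g}_{\cA}$. One calls $g$ a \emph{dead end} when its depth is at least two.

Bogopol'ski{\u\i} \cite{Bogop} proved that depth is bounded in an infinite hyperbolic group, whichever finite generating set is used. Cleary \& Taback \cite{CT} found dead ends of arbitrarily large depth in the lamplighter group $\Z_2 \wr \Z$, and Cleary \& Riley \cite{CR} found them in a finitely presented group. The theorem below, due to Riley \& Warshall \cite[Theorem~1]{RW}, says that a change of generators can remove them. Its last sentence is a small addition to their statement. (Our conventions are $[a,b]=a^{-1}b^{-1}ab$, $a^b=b^{-1}ab$ and $a^{-b}=(a^b)^{-1}$.)

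\begin{theorem} \label{Thm K}
Let
\[
K \ = \ \langle \ a,s,t,u \ \mid \ a^2, \, [a,a^t], \, [s,t], \, [s,u], \, [t,u], \, a^{-s}aa^t, \, a^{-u}a^t \ \rangle,
\]
and let
\begin{align*}
\cA \ &= \ \{ \, a,s,t,u,as,at,au,sa,ta,ua,asa,ata,aua \, \}, \\
\cB \ &= \ \cA \ \cup \ \{ \, tu,atu,tau,tua,atau,atua,taua,ataua, \\
& \qquad \qquad \quad ut^{-1},aut^{-1},tat^{-1},t^{-1}at,atat^{-1},at^{-1}at \, \}.
\end{align*}
Then depth is unbounded in $(K,\cA)$ and is at most $2$ in $(K,\cB)$. Indeed, $a$ is the only dead end in $(K,\cB)$.
\end{theorem}

The argument in \cite{RW} treats the two generating sets separately. For $\cA$ it builds paths case by case and appeals to estimates in \cite{CR}, and for $\cB$ it normalises geodesics by three rounds of surgery on decorated paths in $\mathbb{R}^3$. It also relies on the original lamplighter model of \cite{CR}, in which Lehnert found an error. Cleary \& Riley repaired their own theorem in an erratum. The consequences for \cite{RW} are noted in footnotes in \cite{Lehnert} and \cite{Warshall}, and the first of these records that a corrected version was announced; we do not know of its having appeared. A second example in \cite{RW}, which is not finitely presentable, is unaffected. Warshall \cite{Warshall} later found other groups, among them soluble Baumslag--Solitar groups, in which boundedness of depth depends on the generating set.

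Our proof rests on one observation. A lamplighter who walks in a rectangle can achieve everything that is achievable there by covering its lowest row and touching each of its other rows (Lemma~\ref{rectangle}). So all horizontal steps may be taken consecutively, and finding a geodesic reduces to two independent problems about walks on $\Z$. This yields the word lengths for $\cA$ and $\cB$ at the same time (Proposition~\ref{formulas}). We need no lamp configurations, no faithful action and no surgery, and we quote no results.

Several ingredients are borrowed. The picture of a lamplighter pressing buttons in a grid at no extra cost is from \cite{CR}. In the corrected version of that paper, a lemma on trapezoids of zeros and ones is the forerunner of our Lemma~\ref{rectangle}, and a lower bound obtained by forcing a path to meet three lines is the forerunner of our Lemma~\ref{poles}. We prove the latter using the standard affine representation, for which see \cite{BNW}. Lemma~\ref{abelian} is Baumslag's argument \cite{Baumslag}. Pairing up horizontal steps, and escaping from a ball by multiplying by $(ut^{-1})^{\pm1}$, are ideas from \cite{RW}. Stein \& Taback \cite{ST} have also derived unbounded depth from an exact length formula. Theirs is a different formula, for a family of groups that includes the group of \cite{CR} with other generators.

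Section~\ref{model} sets up the lamplighter model, Section~\ref{length} computes the two word lengths, and Section~\ref{proof} deduces Theorem~\ref{Thm K}.

\section{A lamplighter model for $K$} \label{model}

Put $z := ut^{-1}$. This element is central, since $a^u=a^t$ and $s,t,u$ commute. To each $(i,j) \in \Z^2$ attach the involution
\[
a_{i,j} \ := \ s^it^j \, a \, t^{-j}s^{-i}.
\]
We regard $i$ as the vertical coordinate, so that the \emph{rows} of $\Z^2$ are the sets $\set{i} \times \Z$. Conjugating the relation $a^s=aa^t$ gives
\begin{equation} \label{pascal}
a_{i-1,j} \ = \ a_{i,j} \, a_{i,j-1}.
\end{equation}
For $X \subseteq \Z^2$, let $N(X)$ be the subgroup generated by the $a_{i,j}$ with $(i,j) \in X$. As $z$ is central, $N:=N(\Z^2)$ is the normal closure of $a$, and $K/N$ is free abelian on $s,t,u$. So each $g \in K$ can be written uniquely as
\[
g \ = \ f \, s^pt^qu^r \qquad \text{with } f \in N \text{ and } p,q,r \in \Z.
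\]

\begin{lemma} \label{abelian}
The group $N$ is abelian.
\end{lemma}

\begin{proof}
We show by induction on $k$ that $a_{i,j}$ commutes with $a_{i,j+k}$ for all $i,j$. For $k \leq 1$ this follows from $[a,a^t]=1$. Suppose $k \geq 1$ and that it holds for $0,\ldots,k$. Then $a_{i-1,j+1}=a_{i,j+1}a_{i,j}$ commutes with $b:=a_{i-1,j+k+1}=a_{i,j+k+1}a_{i,j+k}$. Now $a_{i,j+1}$ commutes with both factors of $b$, so $a_{i,j}$ commutes with $b$. It also commutes with $a_{i,j+k}$, and therefore with $a_{i,j+k+1}$.

Thus each row generates an abelian subgroup. By \eqref{pascal}, that subgroup contains the subgroups generated by all lower rows. So any two $a_{i,j}$ commute.
\end{proof}

A word $w$ on $a,s,t,u,z$ and their inverses, read from left to right, describes the \emph{walk} of a lamplighter who starts at $(0,0)$. A letter $s^{\pm1}$ is a vertical step $(\pm1,0)$, a letter $t^{\pm1}$ or $u^{\pm1}$ is a horizontal step $(0,\pm1)$, and the letters $a=a^{-1}$ and $z^{\pm1}$ leave the lamplighter in place. If a word $v$ without letters $a$ leads to $(i,j)$, then $va=a_{i,j}v$ in $K$. Hence, if $w$ represents $fs^pt^qu^r$, then its walk ends at $(p,q+r)$, and $f$ is the product of the $a_{i,j}$ over the positions $(i,j)$ at which the letters $a$ of $w$ are read.

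To \emph{decorate} a word is to insert letters $a$ (possibly none) into it or at its ends. Since the $a_{i,j}$ are commuting involutions, we have the following.
\begin{itemize}
\item[$(*)$] If $w$ has no letters $a$ and $X$ is the set of points on its walk, then every element of $N(X)\,w$ is represented by a decoration of $w$.
\end{itemize}

A \emph{rectangle} is a product $I \times J$ of nonempty finite intervals in $\Z$. We write $\ell(I) := \max I - \min I$.

\begin{lemma} \label{rectangle}
If a subset $X$ of a rectangle $Q=I \times J$ contains the lowest row of $Q$ and meets every row of $Q$, then $N(X)=N(Q)$.
\end{lemma}

\begin{proof}
We work up through the rows. Suppose $i-1,i \in I$ and $a_{i-1,j} \in N(X)$ for all $j \in J$. By \eqref{pascal}, whenever $j-1,j \in J$ and one of $a_{i,j-1}$ and $a_{i,j}$ is in $N(X)$, so is the other. As $X$ meets row $i$, it follows that $a_{i,j} \in N(X)$ for all $j \in J$.
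\end{proof}

Our deep dead ends will be the elements $g_n := a_{n,n}\,a_{-n,-n}$, for $n \geq 1$.

\begin{lemma} \label{poles}
If $I \times J$ is a rectangle and $g_n \in N(I \times J)$, then $\ell(I)+\ell(J) \geq 4n$.
\end{lemma}

\begin{proof}
Let $K$ act on the left on the field $\F_2(x)$ by
\[
a(\xi) = \xi+1, \qquad s(\xi) = \xi/(1+x), \qquad t(\xi) = u(\xi) = \xi/x.
\]
The relations hold, because $s,t,u$ act by commuting maps, while $a$, $a^t$, $a^u$, $a^s$ act as translations by $1$, $x$, $x$, $1+x$, respectively. The element $a_{i,j}$ acts as translation by $(1+x)^{-i}x^{-j}$. This function has poles of orders $i$, $j$ and $-i-j$ at $1$, $0$ and $\infty$, where a zero counts as a pole of negative order.

Now $g_n$ acts as translation by $(x+x^2)^{-n}+(x+x^2)^{n}$, which has poles of orders $n$, $n$ and $2n$ at these three points. By hypothesis it is a sum of functions $(1+x)^{-i}x^{-j}$ with $(i,j) \in I \times J$. The order of a pole of a sum is at most the largest order among the summands, so
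\[
\max I \geq n, \qquad \max J \geq n, \qquad -\min I - \min J \geq 2n.
\]
Adding these inequalities gives the result.
\end{proof}

\section{Word length in $K$} \label{length}

Consider the following words, which we call \emph{moves}. For each we record its number $h$ of horizontal steps and the absolute value $d$ of its contribution to $r-q$.
\[
\begin{array}{l|l|c|c}
 & \text{move} & h & d \\ \hline
\text{short} & s^{\pm1} & 0 & 0 \\
 & t^{\pm1}, \ u^{\pm1} & 1 & 1 \\ \hline
\text{long} & (tu)^{\pm1}, \ tt^{-1}, \ t^{-1}t & 2 & 0 \\
 & z^{\pm1} & 0 & 2
\end{array}
\]
The set $\cA^{\pm1} \cup \set{1}$ consists of $1$, $a$ and the elements represented by decorated short moves. Allowing decorated long moves as well gives exactly $\cB^{\pm1} \cup \set{1}$. This is seen by inspecting the lists in Theorem~\ref{Thm K}, given that $a^2=1$ and that $a$ commutes with $z$, $tat^{-1}$ and $t^{-1}at$.

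\begin{definition}
A \emph{frame} for $g=fs^pt^qu^r$ is a rectangle $Q = I \times J$ that contains $(0,0)$ and $(p,q+r)$ and satisfies $f \in N(Q)$. Given $g$ and a frame $Q$, put
\[
V := 2\ell(I)-\abs{p}, \qquad H := 2\ell(J)-\abs{q+r}, \qquad D := \abs{r-q}.
\]
\end{definition}

Here $V$ is the least number of steps in a walk on $\Z$ from $0$ to $p$ whose range is $I$. Indeed, $\abs{p}$ further steps close up such a walk, and the closed walk crosses each edge of $I$ at least twice. The bound is attained by $0 \to \min I \to \max I \to p$ when $p \geq 0$, and by $0 \to \max I \to \min I \to p$ when $p<0$. Likewise, $H$ is the least number of steps in a walk from $0$ to $q+r$ whose range is $J$.

\begin{proposition} \label{formulas}
For all $g \in K \smallsetminus \set{a}$,
\[
\abs{g}_{\cA} \ = \ \min_Q \Big( V + \max\set{H,D} \Big), \qquad
\abs{g}_{\cB} \ = \ \min_Q \Big( V + \frac{H+D}{2} \Big),
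\]
where $Q$ ranges over the frames for $g$.
\end{proposition}

\begin{proof}
\emph{Lower bounds.} Write $g$ as a product of elements of $\cA^{\pm1}$ or of $\cB^{\pm1}$, and spell each factor as $a$ or as a decorated move. The smallest rectangle containing the resulting walk is a frame for $g$. For this frame, the walk has at least $V$ vertical steps and at least $H$ horizontal steps. So at least $V$ of the factors are decorations of $s^{\pm1}$. Summing over the other factors, with $h=d=0$ for a factor $a$, we have $\sum h \geq H$ and $\sum d \geq D$. In the case of $\cA$ every factor has $h \leq 1$ and $d \leq 1$, so there are at least $\max\set{H,D}$ other factors. In the case of $\cB$ every factor has $h+d \leq 2$, so there are at least $(H+D)/2$.

\medskip

\emph{Upper bounds.} Fix a frame $Q=I \times J$ for $g=fs^pt^qu^r$. Choose $\varepsilon = \pm1$ with $r-q=\varepsilon D$, and put $m:=\min\set{H,D}$. The numbers $H$, $D$ and $m$ all have the parity of $q+r$.

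Take a walk of $V$ steps from $0$ to $p$ with range $I$, and spell it as a word on $s^{\pm1}$. Split this word as $\sigma_1\sigma_2$ at a visit to $\min I$.

Next take a walk of $H$ steps from $0$ to $q+r$ with range $J$, and spell it as a word $\tau$ in the following way. For the first $m$ steps use the short moves $u$ and $t^{-1}$ if $\varepsilon=1$, or $t$ and $u^{-1}$ if $\varepsilon=-1$. Each of these contributes $\varepsilon$ to $r-q$. Group the remaining $H-m$ steps into consecutive pairs, and spell each pair as $tu$, $(tu)^{-1}$, $tt^{-1}$ or $t^{-1}t$, according to the directions of its two steps. These contribute nothing to $r-q$.

The word
\[
w \ := \ \sigma_1 \, \tau \, \sigma_2 \, z^{\varepsilon (D-m)/2}
\]
has the required values of $p$, $q+r$ and $r-q$, so it represents $s^pt^qu^r$. Its walk stays in $Q$, covers the lowest row of $Q$ during $\tau$, and meets every row of $Q$. By Lemma~\ref{rectangle} and $(*)$, some decoration of $w$ represents $g$.

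If $w$ is empty then $g=1$, since $g \neq a$, and there is nothing to prove. Otherwise each inserted $a$ can be absorbed into a move. As $w$ consists of
\[
V + m + \frac{H-m}{2} + \frac{D-m}{2} \ = \ V + \frac{H+D}{2}
\]
moves, we get the bound on $\abs{g}_{\cB}$. Writing $z$ as $ut^{-1}$ turns $w$ into a product of $V+H+(D-m) = V+\max\set{H,D}$ short moves, which gives the bound on $\abs{g}_{\cA}$.
\end{proof}

\section{Proof of Theorem~\ref{Thm K}} \label{proof}

We begin with $\cA$. Lemma~\ref{poles} shows that $g_n \neq a$, since $a \in N(\set{0} \times \set{0})$. As $g_n \in N$, it also shows that every frame for $g_n$ has $V+H = 2\ell(I)+2\ell(J) \geq 8n$. So $\abs{g_n}_{\cA} \geq 8n$ by Proposition~\ref{formulas}.

Suppose $\abs{k}_{\cA} \leq n$. Then $k$ is represented by a word whose walk has at most $n$ steps, so the square $Q=\set{-n,\ldots,n}^2$ is a frame for $k$, and $D \leq n$. Since $g_n \in N(Q)$, this square is also a frame for $g_nk$, with the same $D$ and with $V,H \leq 4n$. Thus $\abs{g_nk}_{\cA} \leq 8n$, by Proposition~\ref{formulas} or trivially if $g_nk=a$. So $g_n$ has depth greater than $n$, and depth is unbounded in $(K,\cA)$.

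\medskip

Now we turn to $\cB$. Let $g=fs^pt^qu^r \neq a$, and choose $\varepsilon=\pm1$ with $r-q=\varepsilon D$. Passing from $g$ to $gz^{\varepsilon} = fs^pt^{q-\varepsilon}u^{r+\varepsilon}$ changes none of $f$, $p$ and $q+r$. It therefore changes neither the frames nor their values of $V$ and $H$. But it increases $D$ by $2$, and in particular $gz^{\varepsilon} \neq a$. By Proposition~\ref{formulas},
\[
\abs{gz^{\varepsilon}}_{\cB} \ = \ \abs{g}_{\cB}+1,
\]
so $g$ has depth $1$.

Finally, $a \neq 1$ by the action in the proof of Lemma~\ref{poles}, so $\abs{a}_{\cB}=1$. The element $az^2$ has $D=4$, so $\abs{az^2}_{\cB} \geq 2$ and the depth of $a$ is at most $2$. It equals $2$ because multiplication by $a$ preserves $\cB^{\pm1} \cup \set{1}$. \qed

\end{document}
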